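\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Signatures and the algebraic concordance group of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

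\begin{document}

\begin{abstract}
Levine showed that the algebraic concordance group of knots is $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$. We prove the corresponding theorem for $\mu$-colored links: the group is $\Z^\infty\oplus(\Z/2)^\infty\oplus\dots\oplus(\Z/2^e)^\infty$, where $e$ is determined by the lengths of sums of squares in fields of transcendence degree $\mu-1$ over $\Q$. One has $e=3$ for $\mu=2,3$, and $e$ tends to infinity with $\mu$. Next, we determine which functions on the torus are extended signatures of colored links, and which are extended signatures of boundary links. Finally, we show that the signature of a boundary link vanishes away from concordance roots if and only if some multiple of the link is $0.5$-solvable, and that arbitrarily large multiples can be needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Levine--Tristram signature} of a knot with Seifert matrix $V$ assigns to $\omega\in S^1$ the signature of the Hermitian matrix $(1-\omega)V+(1-\overline\omega)V^T$. Its place in knot concordance is well understood. Levine~\cite{Lev69} proved that the algebraic concordance group is isomorphic to
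\[
\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\,,
\]
and that signatures detect exactly its elements of infinite order. Cochran, Orr and Teichner~\cite{COT} gave this group a geometric meaning: a knot is algebraically slice if and only if it is $0.5$-solvable. Finally, Livingston~\cite{Liv} determined which step functions are signature functions of knots.

\medskip

A \emph{$\mu$-colored link} is an oriented link $L=L_1\cup\dots\cup L_\mu$ in $S^3$ partitioned into $\mu$ non-empty sublinks. Its multivariable signature~\cite{CF} was extended in~\cite{CMP} to a function
\[
\sigma_L\colon\T^\mu\longrightarrow\Z
\]
on the full torus $\T^\mu=(S^1)^\mu$. Write $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, $\one=(1,\dots,1)$ and $\Sigma=\{p\in\Lambda\mid p(\one)=\pm1\}$. The zeros in $\T^\mu$ of elements of $\Sigma$ are called \emph{concordance roots}, and their complement is denoted by $\T^\mu_!$. Building on~\cite{CNT}, Cimasoni, Ferretti and Popova~\cite{CFP} proved that $\sigma_L$ is a concordance invariant on $\T^\mu_!$. It is then natural to ask for multivariable versions of the three results above. What does this signature detect, what does it miss, and which functions occur?

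The study of algebraic concordance of links was recently taken up by Cimasoni, Conway and Simian~\cite{CCS,Sim}. The obstruction of~\cite{CCS} lies in the Witt group $\W(Q)$ of Hermitian forms over the field of fractions $Q$ of $\Lambda$, with involution $\overline{t_i}=t_i^{-1}$. The computation of this group is left open there, already for $\mu=2$.

\medskip

In this article, we answer these questions with three theorems. To each $\mu$-colored link we attach a concordance invariant $w(L)\in\W(Q)$, which is additive under distant sum. The obstruction of~\cite{CCS} for two links $L,L'$ turns out to be $w(L)-w(L')$ whenever it is defined (Proposition~\ref{prop:CCS}). We call $L$ and $L'$ \emph{algebraically concordant} if $w(L)=w(L')$; for knots, this is Levine's relation.

Our first result computes the resulting group. Let $P(m)$ be the least integer such that, in every finitely generated field of transcendence degree $m$ over $\Q$, each sum of squares is a sum of $P(m)$ squares. Set $e(\mu)=\lceil\log_2P(\mu-1)\rceil$.

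\begin{thm}\label{thm:group}
Under distant sum, the algebraic concordance classes of $\mu$-colored links form a group isomorphic to
\[
\W(Q)\simeq\Z^\infty\oplus\bigoplus_{j=1}^{e(\mu)}(\Z/2^j)^\infty\,.
\]
The class of $L$ has finite order if and only if $\sigma_L$ vanishes almost everywhere. For $\mu\ge2$, the group is generated by $\mu$-component links. Moreover, $e(1)=2$, $e(2)=e(3)=3$, and $\mu+3\le2^{e(\mu)}\le2^\mu$ for all $\mu\ge3$.
\end{thm}

Thus the bound $4$ in Levine's theorem is the bound in the four-square theorem of Lagrange and Siegel. Elements of order $8$ appear with two colors, and torsion of every order $2^j$ appears with enough colors. For comparison, the torsion in Sheiham's boundary link cobordism groups~\cite{She} has exponent $8$ for every $\mu\ge2$.

Our second result describes the possible signature functions. A \emph{sum of signs} is a function $\T^\mu\to\Z$ of the form $\sgn f_1+\dots+\sgn f_n$ with $f_i=\overline{f_i}\in\Lambda$, where $\sgn0=0$. This is the version over $\Q$ of the algebraically constructible functions of real algebraic geometry~\cite{MP,PS}.

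\begin{thm}\label{thm:functions}
Let $\sigma\colon\T^\mu\to\Z$ be a function.
\begin{enumerate}
\item It is the extended signature of a $\mu$-colored link if and only if it is a sum of signs.
\item It is the extended signature of a $\mu$-component boundary link if and only if it is a sum of signs, vanishes at $\one$, and is locally constant outside the zero set of some $q\in\Sigma$.
\end{enumerate}
\end{thm}

The third result gives the geometric meaning of the signature. To form multiples of a boundary link, we write it as the closure of a boundary string link (see Section~\ref{sub:boundary}).

\begin{thm}\label{thm:solvable}
Let $L$ be the closure of a $\mu$-component boundary string link $S$. The following are equivalent:
\begin{enumerate}
\item $\sigma_L$ vanishes on $\T^\mu_!$;
\item $w(L)$ has finite order;
\item the closure of $S^n$ is $0.5$-solvable for some $n\ge1$.
\end{enumerate}
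If $\mu>2^k$, there is an $S$ satisfying these conditions for which every such $n$ is divisible by $2^k$.
\end{thm}

Let us be precise about the scope and the sources of these results. For $\mu\ge4$ we do not find the numerical value of $e(\mu)$: Theorem~\ref{thm:group} identifies this question with a problem on sums of squares which, as far as we know, is open. Theorem~\ref{thm:solvable} concerns boundary links only. The invariant $w$ is modelled on constructions of Litherland~\cite{Lit}, Cha~\cite{Cha} and~\cite{CCS}. The algebraic tools come from the theory of quadratic forms, and the arguments over $\Sigma^{-1}\Lambda$ adapt ideas from the theory of signatures of semilocal rings~\cite{KRW,Kne}.

\medskip

Section~\ref{sec:background} gathers the background material. The class $w(L)$ is defined and realized in Section~\ref{sec:w}. Theorems~\ref{thm:group}, \ref{thm:functions} and~\ref{thm:solvable} are proved in Sections~\ref{sec:group}, \ref{sec:functions} and~\ref{sec:solvable}, respectively.

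\section{Background on signatures and Hermitian forms}\label{sec:background}

This section fixes the notation and records the known facts that we use. Manifolds are compact, oriented and topological, and submanifolds are locally flat; see~\cite[Chapter~9]{FQ} for normal bundles and transversality. An element $a$ is \emph{symmetric} if $\overline a=a$, and $|a|^2:=a\overline a$ is called a \emph{norm}.

\subsection{Extended signatures}\label{sub:ext}

Let $W$ be a $4$-manifold with a homomorphism $H_1(W)\to\Z^\mu$. We write $\sigma_\omega(W)$ for its signature twisted by $\omega\in\T^\mu$, and $[W]\in\W(Q)$ for the class of the non-singular part of its intersection form with coefficients in $Q$. If $[W]=\qf{f_1,\dots,f_n}$ with $f_i\in\Lambda$, then $\sigma_\omega(W)=\sum_i\sgn f_i(\omega)$ outside the zero set of a non-zero polynomial. We call this function the \emph{generic signature} of the Witt class.

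We need three properties of $\sigma_L$, see~\cite[Section~2.3]{CFP} and~\cite[Section~3]{CNT}.
\begin{enumerate}[label=(S\arabic*)]
\item There is a $4$-manifold $W$ over $\Z^\mu$ with $\sigma_L(\omega)=\sigma_\omega(W)$ for all $\omega\in\T^\mu$.
\item If no coordinate of $\omega$ is $1$, then $\sigma_L(\omega)$ is the twisted signature of the exterior of any colored surface in $B^4$ bounded by $L$.
\item Assume that components of different colors have linking number zero. Let $M_L$ be the surgery on $L$ in which each $L_i$ is framed by a Seifert surface for $L_i$, with the map $H_1(M_L)\to\Z^\mu$ given by the colors. If $M_L=\partial W$ over $\Z^\mu$, then $\sigma_L(\omega)-\sigma_\omega(W)$ does not depend on $\omega\in\T^\mu$.
\end{enumerate}

\subsection{Witt groups and sums of squares}\label{sub:squares}

Let $E$ be a field of characteristic zero. We denote by $\W_0(E)$ its Witt ring of quadratic forms, and by $I(E)$ the ideal of forms of even rank. The \emph{length} of a sum of squares is the least number of squares needed to write it. The following facts can be found in~\cite[Chapter~10]{Sch} and~\cite[Chapters~VIII--XI]{Lam}.
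\begin{enumerate}[label=(W\arabic*)]
\item (Jacobson) If $d\in E$ is not a square, the map $\phi\mapsto\qf{1,-d}\phi$ on diagonal forms identifies the Hermitian Witt group of $E(\sqrt d)$ with the ideal $\qf{1,-d}\W_0(E)$.
\item (Pfister) A class in $\W_0(E)$ is torsion if and only if its signature vanishes at every ordering of $E$. The torsion of $I(E)$ is generated, as an ideal, by the forms $\qf{1,-a}$ with $a$ a sum of squares. The order of such a form is the least power of $2$ which is at least the length of $a$.
\item (Milnor) The second residues at the monic irreducible $\pi\in E[z]$ give an exact sequence
\[
0\longrightarrow\W_0(E)\longrightarrow\W_0(E(z))\xrightarrow{(\partial_\pi)}\bigoplus_\pi\W_0(E[z]/\pi)\longrightarrow0\,.
\]
\item (Cassels) If $E$ is formally real and $a\in E^\times$ has length $n$, then $a+y^2$ has length $n+1$ in $E(y)$.
\end{enumerate}
Siegel's theorem gives $P(0)=4$. Since $7$ has length $4$ in $\Q$, we have $P(m)\ge m+4$ by (W4). Lengths do not change from $E$ to $E(y)$, so $P$ is non-decreasing. Finally, $P(m)\le2^{m+1}$ for $m\ge2$, by work of Colliot-Th\'el\`ene and Jannsen~\cite{CTJ} completed in~\cite{Jan}. These bounds give the numerical assertions of Theorem~\ref{thm:group}.

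\subsection{Positivity on the torus}\label{sub:pos}

Set $A=\Sigma^{-1}\Lambda$. An element of $A$ is a unit if and only if its value at $\one$ is $\pm1$, so the kernel of the evaluation $A\to\Z$ lies in the Jacobson radical. In particular, finitely generated projective $A$-modules are free. Let $R\subset A$ be the subring of symmetric elements and let $\U$ be its group of units. The polynomial
\[
h=|t_1-1|^2+\dots+|t_\mu-1|^2
\]
is positive on $\T^\mu\setminus\{\one\}$, and $u+hr\in\U$ for all $u\in\U$ and $r\in R$.

For $q\in\Sigma$, let $U_q$ be the complement in $\T^\mu$ of its zero set. Given finitely many elements of $R$, we can choose a symmetric $q$ such that they are continuous real functions on $U_q$, and such that those in $\U$ have no zeros there. The set $\T^\mu_!=\bigcap_qU_q$ is dense in $\T^\mu$, as it contains all points of prime power order.

Let $\Y$ be the closed subset of the real spectrum of $R$ defined by the inequalities $|t_i-t_i^{-1}|^2\ge0$; see~\cite[Chapters~4 and~7]{BCR}. Each point of $\T^\mu_!$ gives a point of $\Y$. The real points of the ring of symmetric elements of $\Lambda[q^{-1}]$ which satisfy these inequalities are the points of $U_q$, up to complex conjugation. By Tarski's principle, a condition on the signs of finitely many elements of $R$ which holds throughout some $U_q$ therefore holds throughout $\Y$.

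\begin{lem}\label{lem:PSS}
If $a_1,\dots,a_n\in\U$ are not all positive at any point of $\T^\mu_!$, then $-1=\sum_j|r_j|^2b_j$, where $r_j\in A$ and each $b_j$ is a (possibly empty) product of the $a_i$.
\end{lem}
\begin{proof}
By density, the system $a_i\ge0$ has no solution in a suitable $U_q$, hence none in $\Y$. By the abstract Positivstellensatz, $-1$ lies in the preordering of $R$ generated by the $a_i$ and the norms $|t_i-t_i^{-1}|^2$.
\end{proof}

\subsection{Boundary links}\label{sub:boundary}

Let $S$ be a $\mu$-component string link whose closure $L$ has vanishing linking numbers. The $0$-surgery $M_L$ is the union of the exterior of $S$ and of a handlebody $H$, whose fundamental group is the free group $F_\mu$ on a set of meridians. We call $S$ a \emph{boundary string link} if $M_L$ retracts onto $H$. Every boundary link is the closure of such a string link.

Let $W$ be a connected $4$-manifold with $\partial W=M_L$ and $H_1(M_L)\simeq H_1(W)$. By duality, $H_*(W,H;\Z)$ is free and concentrated in degree $2$, where it equals $H_2(W)$, and the intersection form of $W$ is unimodular. By Nakayama's lemma,
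\begin{equation}\label{eq:free}
C_*(W,H;A)\text{ is homotopy equivalent to a free module $N$ in degree $2$, with }N\otimes_A\Z=H_2(W)\,.
\end{equation}
Call $W$ \emph{good} if the retraction extends over $W$. In that case $H_2(W;A)=N$, and the intersection form on this module is non-singular because its reduction to $\Z$ is. Good manifolds exist, by surgery and because $\Omega_3(F_\mu)=0$.

Gluing good manifolds for $S$ and $S'$ along $H$ gives a good manifold for $SS'$, whose form is the orthogonal sum of the two forms. The same gluing shows that the class of $M_L$ in $\Omega_3^{\mathrm{spin}}(F_\mu)\simeq(\Z/2)^\mu$ is additive, for a fixed spin structure on $H$. Hence $S^2$ always has a good spin manifold.

\section{The Witt class of a colored link}\label{sec:w}

We now define $w(L)$, compare it with the obstruction of~\cite{CCS}, and construct links with prescribed invariants.

\begin{definition}
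A \emph{filling} of a $\mu$-colored link $L$ consists of a $4$-manifold $X$ with $\partial X=S^3$, of embedded oriented surfaces $F_i\subset X$ with $\partial F_i=L_i$ which meet each other in transverse double points, and of a homomorphism $H_1(X\setminus F)\to\Z^\mu$ sending each meridian of $F_i$ to $t_i$. Here $F=\bigcup_iF_i$. We set
\[
w(L)=[X\setminus\nu(F)]-\sigma(X)\qf1\in\W(Q)\,.
\]
\end{definition}

Fillings with $X=B^4$ are obtained by pushing in Seifert surfaces.

\begin{prop}\label{prop:w}
The class $w(L)$ does not depend on the filling. It is a concordance invariant, it is additive under distant sum, and its generic signature is $\sigma_L$.
\end{prop}
\begin{proof}
We follow Viro's argument for signatures~\cite{Vir}. Glue two fillings along $S^3$. The boundary of the link exterior $X_L$ is $Q$-acyclic, so the Witt classes of the two surface exteriors add with no correction term. It therefore suffices to prove that $[X\setminus\nu(F)]=\sigma(X)\qf1$ when $X$ and $F$ are closed.

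A unimodular form over $\Z$ is Witt equivalent to its signature times $\qf1$. Hence a connected sum with a closed simply connected manifold changes both sides equally, and we may assume $X=\partial Z$. The $i$-th coordinate of the homomorphism gives a map $X\setminus F_i\to\C^*$, which can be chosen to extend to a map $X\to\C$ vanishing transversely along $F_i$. Extend these maps to $Z$ so that their zero sets are $3$-manifolds in general position. These meet along $1$-manifolds, with no triple points, and their exterior is a $5$-manifold over $\Z^\mu$. Its boundary is the union of $X\setminus\nu(F)$ and of a manifold glued from circle bundles along torus bundles. Each circle fiber maps to some $t_i$, so all these bundles are $Q$-acyclic. Thus $X\setminus\nu(F)$ has the Witt class of a closed null-bordant manifold, which is zero.

The exterior $X_C$ of a concordance from $L$ satisfies $H_*(X_C,X_L;\Z)=0$. Hence $H_*(X_C,X_L;Q)=0$ and $[X_C]=0$, and stacking the concordance on a filling proves invariance. Additivity follows by taking boundary connected sums, and the last claim is (S2).
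\end{proof}

Let $L,L'$ be $\mu$-component links with the same linking numbers. Suppose that the closed manifold $X_L\cup-X_{L'}$, glued by matching meridians and longitudes, bounds a manifold $W$ over $\Z^\mu$ for some meridional homomorphism $\varphi$. The obstruction $\lambda(L,L',\varphi)$ of~\cite{CCS} is the difference of $[W]$ and the class of the rational intersection form of $W$.

\begin{prop}\label{prop:CCS}
We have $\lambda(L,L',\varphi)=w(L)-w(L')$.
\end{prop}
\begin{proof}
Attach $\nu(L)\times[0,1]$ to $W$ along a bicollar of the gluing tori. The result is a cobordism $X$ between two copies of $S^3$, in which $W$ is the exterior of $\mu$ annuli joining $L$ to $L'$. Stacking it on a filling of $L'$ gives $w(L)-w(L')=[W]-\sigma(X)\qf1$. The meridians are independent in $H_1(W)$, so $H_2(W)\to H_2(X)$ is onto. Hence the non-singular part of the intersection form of $W$ is the unimodular form of $X$, whose class is $\sigma(X)\qf1$.
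\end{proof}

In particular, the obstruction never depends on $\varphi$, and its vanishing forces $\sigma_L=\sigma_{L'}$ almost everywhere. Both points were established in~\cite{CCS} for $\mu\le2$ and left open for $\mu>2$.

\begin{lem}\label{lem:formula}
In the situation of {\rm(S3)}, let $s$ be the signature of the linking matrix of the framed link $L$, and set $c=\sigma(W)-s$. Then $w(L)=[W]-c\qf1$, and $\sigma_L(\omega)=\sigma_\omega(W)-c$ for all $\omega\in\T^\mu$.
\end{lem}
\begin{proof}
Glue to $W$ the trace of the surgery, with reversed orientation and with its $0$-handle removed. We get a manifold $X$ of signature $c$ with $\partial X=S^3$. The cores of the $2$-handles form a filling of $L$ with exterior $W$, which gives the first formula. The second then holds almost everywhere, hence everywhere by (S3).
\end{proof}

The realization result is a variation on Levine's surgery construction~\cite{Lev65}.

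\begin{prop}\label{prop:realize}
Let $B$ be a Hermitian matrix over $\Lambda$, and let $[B]\in\W(Q)$ be the class of its non-singular part.
\begin{enumerate}
\item There is a $\mu$-colored link with $w(L)=[B]$ and $\sigma_L(\omega)=\sign B(\omega)$ for all $\omega\in\T^\mu$.
\item If $B(\one)$ is unimodular of signature zero, then $L$ can be chosen to be a $\mu$-component boundary link.
\item If $\mu\ge2$ and $f\in\Lambda$ is symmetric and non-zero, there is a $\mu$-component link $L_f$ with vanishing linking numbers and $w(L_f)=\qf f$. For $\mu=2$, its signature is $\sgn f(\omega)$ at every $\omega\ne\one$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $O=O_1\cup\dots\cup O_\mu$ be the unlink, so that $M_O=\partial(\natural^\mu S^1\times B^3)$. Attach $2$-handles along a framed link $\gamma=\gamma_1\cup\dots\cup\gamma_n$ of null-homotopic curves in $X_O$. The result $W$ has $H_2(W;\Lambda)=\Lambda^n$. A crossing change between $\gamma_i$ and $\gamma_j$ guided by a loop of class $g\in\Z^\mu$ adds $\pm g$ and $\pm g^{-1}$ to the entries $ij$ and $ji$ of the intersection matrix. Using such moves and adjusting framings, we make this matrix equal to $B$. Then $[W]=[B]$ and $\sigma_\omega(W)=\sign B(\omega)$, and $B(\one)$ is the linking matrix of $\gamma$ in $S^3$.

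(i) Slide $O_1$ once over each $\gamma_j$, obtaining a knot $K_1$. In the new surgery diagram of $\partial W$, the meridian of $\gamma_j$ maps to $t_1^{-1}$. Reverse the orientations of the $\gamma_j$, and set $L_1=K_1\cup\gamma$ and $L_i=O_i$ for $i>1$. Components of different colors have linking number zero. The framing curves map to zero in $\Z^\mu$, so they are the Seifert framings, and $\partial W=M_L$. The linking matrix is congruent to $B(\one)\oplus0$. Lemma~\ref{lem:formula} applies with $c=0$.

(ii) After adding $\qf{1,-1}$ to $B$ and making an integral change of basis, $B(\one)$ is diagonal with entries $\pm1$. By~\cite{MN}, a sequence of $\Delta$-moves turns $\gamma$ into an unlink in $S^3$. These moves can be made away from $O$. They change neither the homotopy classes of the curves nor their equivariant linking numbers. Surgery on $\gamma$ now gives $S^3$, and $O$ becomes a link $L$ with $M_L=\partial W$. The isomorphism $\pi_1(X_O)\simeq F_\mu$ induces a map $\pi_1(X_L)\to F_\mu$ sending meridians to a basis, so $L$ is a boundary link. Again $c=0$.

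(iii) Let $\gamma_1$ be null-homotopic with equivariant self-linking $f$. Let $\gamma_2$ be a $0$-framed curve which represents the commutator of the first two meridians of $O$ and links $\gamma_1$ once. After $\Delta$-moves, $\gamma_1\cup\gamma_2$ is a Hopf link in $S^3$. Surgery on it gives $S^3$, and turns $O$ into a link $L_f$ with $c=0$. The class of $\gamma_2$ is non-zero in $H_1(X_O;Q)$, so $H_2(W;Q)$ is spanned by the handle attached along $\gamma_1$, and $[W]=\qf f$. For $\mu=2$, the same holds with coefficients twisted by any $\omega\ne\one$.
\end{proof}

\section{The algebraic concordance group}\label{sec:group}

The computation of $\W(Q)$ rests on a change of coordinates which concentrates the involution in a single variable. Set
\[
x_i=\frac{t_i-1}{t_i+1}\,,\qquad y_i=\frac{x_i}{x_1}\,,\qquad z=x_1^2\,,\qquad k=\Q(y_2,\dots,y_\mu)\,.
\]
Since $\overline{x_i}=-x_i$, we have $Q=k(x_1)$, and the fixed field of the involution is $k(z)$.

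\begin{prop}\label{prop:decomp}
There is an isomorphism
\[
\W(Q)\simeq\W_0(k)\oplus\bigoplus_{\pi\ne z}\qf{1,-d_\pi}\W_0(k_\pi)\,,
\]
where $\pi\in k[z]$ is monic and irreducible, $k_\pi=k[z]/\pi$, and $d_\pi\in k_\pi$ is the class of $z$. For every finitely generated field $E$ of transcendence degree $\mu-1$ over $\Q$ and every $d\in E^\times$, infinitely many summands are isomorphic to $\qf{1,-d}\W_0(E)$.
\end{prop}
\begin{proof}
By (W1), we can identify $\W(Q)$ with the ideal $J=\qf{1,-z}\W_0(k(z))$. For $\pi\ne z$, we have $\partial_\pi(\qf{1,-z}\phi)=\qf{1,-d_\pi}\partial_\pi\phi$. Hence the residues map $J$ to the displayed sum. By (W3), the residues of $\phi$ can be prescribed freely. Moreover, for $\psi\in\W_0(k)$ the only residue of $\qf{1,-z}\psi$ is $-\psi$, at $z$. The map is therefore onto. An element of its kernel lies in $\W_0(k)$ by (W3), and vanishes over $k(x_1)$ since it lies in $J$. As $\W_0(k)\to\W_0(k(x_1))$ is injective, this element is zero.

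Write $E$ as a finite extension of $k$. The self-map $a\mapsto da^2$ of the $k$-vector space $E$ has Zariski dense image, and the elements which do not generate $E$ over $k$ lie in finitely many proper subspaces. So some $da^2$ generates $E$. The elements $n^2da^2$ with $n\ge1$ have distinct minimal polynomials $\pi$, each giving a summand isomorphic to $\qf{1,-d}\W_0(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Every class in $\W(Q)$ is represented by a diagonal matrix over $\Lambda$. The identification of the group and the statement on generators thus follow from Propositions~\ref{prop:w} and~\ref{prop:realize}.

By (W1) and (W2), the class $\qf{f_1,\dots,f_n}$ is torsion if and only if $\sum_i\sgn f_i=0$ at every ordering of $k(z)$ with $z<0$. The real points $(z,y)$ with $z<0$ are those for which the $x_i$ are purely imaginary, that is, they come from $\T^\mu$. By the Artin--Lang theorem, the class is therefore torsion if and only if its generic signature vanishes.

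Set $e=e(\mu)$. The torsion of each summand in Proposition~\ref{prop:decomp} lies in $I(E)$ for a field $E$ of transcendence degree $\mu-1$, so it is killed by $2^e$, by (W2). A bounded torsion subgroup is a direct summand and a direct sum of cyclic groups. The quotient by the torsion embeds in the group of bounded integer valued functions on a set of orderings, and is therefore free~\cite{Nob}. It has infinite rank, since the summand $\qf{1,1}\W_0(k)$ occurs infinitely often. All the groups involved are countable.

It remains to find infinitely many summands $\Z/2^j$ for each $1\le j\le e$. Since $2^{j-1}<P(\mu-1)$, some field $E$ as above contains a sum of squares of length greater than $2^{j-1}$. A partial sum $d$ of a shortest expression has length $2^{j-1}+1$. By (W2), the form $\qf{1,-d}$ has order exactly $2^j$. The ideal it generates is killed by $2^j$, so this element of maximal order spans a direct summand of the ideal. That ideal occurs infinitely often in Proposition~\ref{prop:decomp}. The numerical assertions were obtained in Section~\ref{sub:squares}.
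\end{proof}

\begin{ex}
Let $\mu\ge2$ and $f=7|t_1-1|^2+|t_2-1|^2+\dots+|t_\mu-1|^2$. We claim that the order of $w(L_1)-w(L_f)=\qf{1,-f}$ is the least power $2^j\ge\mu+3$. Indeed, $f$ is a sum of $\mu+3$ norms, so it is a similarity factor of the Pfister form $2^j\qf{1,-z}$. On the other hand, $|t_i-1|^2=-4x_i^2/(1-x_i^2)$ and $-z=|x_1|^2$. Hence the residue at $z$ is $-\qf{1,-(7+y_2^2+\dots+y_\mu^2)}$, which has order $2^j$ by (W2) and (W4).

For $\mu=2$, we obtain two $2$-component links with the same extended signature on all of $\T^2$, whose algebraic concordance classes differ by an element of order $8$.
\end{ex}

\section{Signature functions}\label{sec:functions}

This section is devoted to Theorem~\ref{thm:functions}. Note that sums of signs form a ring, which contains the indicator function $1-\sgn\sum_i|g_i|^2$ of the common zero set of any $g_1,\dots,g_n\in\Lambda$. We begin with a version of a known fact on families of quadratic forms, compare~\cite{PS}.

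\begin{lem}\label{lem:signs}
If $W$ is a $4$-manifold over $\Z^\mu$, then $\omega\mapsto\sigma_\omega(W)$ is a sum of signs.
\end{lem}
\begin{proof}
Choose a finite free cochain complex for $(W,\partial W)$ over $\Lambda$. Let $\delta$ be the coboundary on $2$-cochains, and let $C$ be the matrix of the cup product of $2$-cochains evaluated on a fundamental cycle. Then $\sigma_\omega(W)$ is the signature of $(C+C^*)(\omega)$ restricted to $\ker\delta(\omega)$. This equals $\sign B(\omega)$ for $B=\left(\begin{smallmatrix}C+C^*&\delta^*\\ \delta&0\end{smallmatrix}\right)$.

We show by Noetherian induction that $1_V\cdot\sign B$ is a sum of signs whenever $V\subset\T^\mu$ is the zero set of an ideal of $\Lambda$. By inclusion--exclusion, we may assume that $V$ is irreducible. The ideal $\mathfrak p$ of all elements vanishing on $V$ is then prime and invariant under the involution. Diagonalize $B$ over the field of fractions of $\Lambda/\mathfrak p$. This gives symmetric $f_i\in\Lambda$ and $g\notin\mathfrak p$ such that $\sign B=\sum_i\sgn f_i$ on $V\cap\{g\ne0\}$. The induction hypothesis applies to $V\cap\{g=0\}$.
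\end{proof}

For boundary links, the difficulty is that the polynomials in a sum of signs may vanish at points where the function does not jump, and need not lie in $\Sigma$. The next result removes this defect.

\begin{prop}\label{prop:purity}
Let $\sigma$ be a sum of signs which vanishes at $\one$ and is locally constant on some $U_q$. Then there are symmetric $p_1,\dots,p_n\in\Sigma$ such that $\sigma=\sum_i\sgn p_i$ on $\T^\mu_!$.
\end{prop}

The proof uses Marshall's theory~\cite[Chapters~2 and~3]{Mar}. Let $\X$ be a non-empty set, and let $G$ be a group of functions $\X\to\{\pm1\}$ which contains $-1$ and separates points. Write $c\in D(a,b)$ if $c$ agrees with $a$ or with $b$ at each point. The pair $(\X,G)$ is a \emph{space of orderings} if the following two axioms hold.
\begin{enumerate}[label=(A\arabic*)]
\item If a character $\xi$ of $G$ satisfies $\xi(-1)=-1$, and if $a,b\in\ker\xi$ implies $D(a,b)\subset\ker\xi$, then $\xi\in\X$.
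\item If $c\in D(a_1,b)$ for some $b\in D(a_2,a_3)$, then $c\in D(b',a_3)$ for some $b'\in D(a_1,a_2)$.
\end{enumerate}
A finite \emph{fan} is a subset of $\X$ which is an affine subspace of the character group of $G$. On a fan, each element of $G$ is either constant or negative at exactly half of the points. Marshall's representation theorem~\cite[Theorem~3.2.2]{Mar} states that a continuous function $\sigma\colon\X\to\Z$ on a space of orderings is a sum of elements of $G$ if and only if $\sum_{\alpha\in\Phi}\sigma(\alpha)\equiv0\pmod{|\Phi|}$ for every finite fan $\Phi$.

From now on, $\X$ is the image of the sign map $\Y\to\operatorname{Hom}(\U,\{\pm1\})$, and $G$ is the group of functions on $\X$ defined by the elements of $\U$. The space $\X$ is compact, since $\Y$ is compact in the constructible topology.

\begin{lem}\label{lem:space}
The pair $(\X,G)$ is a space of orderings.
\end{lem}
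\begin{proof}
By Section~\ref{sub:pos}, relations between the signs of finitely many units can be checked on a suitable $U_q$.

Let $\xi$ be as in (A1). By compactness, it suffices to show that any $a_1,\dots,a_n\in\ker\xi$ are simultaneously positive somewhere. If not, write $-1=\sum_{j=1}^m|r_j|^2b_j$ as in Lemma~\ref{lem:PSS}, and note that $b_j\in\ker\xi$. For a positive integer $N$, the elements
\[
u_l=1+Nh\sum_{j\le l}|r_j|^2b_j
\]
are units with $u_0=1$ and $u_l\in D(u_{l-1},b_l)$. Hence $u_m=1-Nh$ lies in $\ker\xi$. Some $a_i$ is negative at $\one$, and is therefore negative on $\{Nh\le1\}$ for $N$ large. Then $-1\in D(a_i,1-Nh)\subset\ker\xi$, a contradiction.

To prove (A2), we first claim that if $c\in D(a,b)$, then
\begin{equation}\label{eq:strict}
mc=sa+s'b\quad\text{with } m,s,s'\in R,\text{ where } m>0\text{ and }s,s'\ge0\text{ on some }U_q\,.
\end{equation}
Replacing $a,b$ by $ca,cb$, we may assume $c=1$. Lemma~\ref{lem:PSS} applied to $-a,-b$ gives an identity
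\[
g:=s_1a+s_2b=s_0+s_3ab
\]
with $s_0\ge1$ and $s_1,s_2,s_3\ge0$. Multiplying the two expressions for $g$, we get
\[
g^2=(s_0s_1+s_2s_3b^2)\,a+(s_0s_2+s_1s_3a^2)\,b\,.
\]
Now set $\kappa=1+(a-1)^2$ and $g'=\kappa g+4a$. This element satisfies an identity of the same type as $g$, because $\kappa s_0+4a\ge1+(a+1)^2$. As $g$ and $g'$ have no common zero, $m=g^2+g'^2$ proves the claim.

In the situation of (A2), two applications of~\eqref{eq:strict} give $mc=s_1a_1+s_2a_2+s_3a_3$ with $m>0$ and $s_i\ge0$ on some $U_q$. Choose $i\in\{1,2\}$ such that $c$ has the sign of $a_i$ or of $a_3$ at $\one$, and hence on an open ball $V$ around $\one$. By \L ojasiewicz's inequality, there are $N,l\ge1$ such that $N|q|^{-2l}h\,|mc|>|a_i|$ on $U_q\setminus V$. Consider the unit
\[
b'=a_i+N|q|^{-2l}h\,(s_1a_1+s_2a_2)\in D(a_1,a_2)\,.
\]
At a point where $c$ and $a_3$ have opposite signs, $s_1a_1+s_2a_2$ has the sign of $c$, and its absolute value is at least $|mc|$. If the point lies in $V$, then $a_i$ has the sign of $c$ as well. Otherwise, the second term of $b'$ dominates the first. In both cases $b'$ has the sign of $c$, so $c\in D(b',a_3)$.
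\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:purity}]
Write $\sigma=\sum_i\sgn f_i$ with $f_i\ne0$. This formula also defines $\sigma$ on $\Y$. The parity of $\sigma$ is constant on the dense set where no $f_i$ vanishes, and $\sigma=0$ near $\one$. By local constancy, $\sigma$ is even on $U_q$, hence on $\Y$.

We first show that $\sigma$ descends to $\X$, using two standard facts on real spectra~\cite[Chapter~7]{BCR}. First, every point of $\Y$ specializes to a closed point. Specialization preserves the signs of units. It also preserves the value of $\sigma$, whose level sets in $U_q$ are closed and semialgebraic. Second, if $\alpha$ is a closed point and $f(\alpha)\ne0$, then some multiple of $f$ exceeds $1$ at $\alpha$. Hence, for any $u\in R$, there is a sum of squares $\kappa\in R$ such that $\kappa|f|>|u|$ at $\alpha$. By summing, one $\kappa$ can be made to work for finitely many closed points at once.

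Let $\alpha\ne\beta$ be closed points, and choose $f\in R$ which is, say, positive at $\alpha$ and non-positive at $\beta$. If $h(\alpha)\ne0$, then a unit of the form $-1+\kappa hf$ separates $\alpha$ from $\beta$. The only point of $\Y$ where $h$ vanishes is $\one$. So if $h(\alpha)=0$, then $h(\beta)\ne0$ and a unit of the form $-1+\kappa h$ separates them. Thus $\X$ is in bijection with the set of closed points of $\Y$, and $\sigma$ factors through $\X$. The resulting function is continuous, because $\Y\to\X$ is a quotient map for the constructible topology.

We now check the congruence on a finite fan $\Phi$, viewed as a set of closed points. If $|\Phi|\le2$, it holds because $\sigma$ is even. Assume $|\Phi|\ge4$. We claim that for $f\in R$, the zero set $\Phi_0\subset\Phi$ of $g=hf$ is either empty or equal to $\Phi$. Suppose not. For any $u\in\U$ and a suitable $\kappa$, the unit $u+\kappa g^2$ is positive on $\Phi\setminus\Phi_0$ and has the sign of $u$ on $\Phi_0$. Taking $u=-1$ shows that $|\Phi_0|=|\Phi|/2\ge2$. We can then take $u$ non-constant on $\Phi_0$. This gives a unit which is negative on a non-empty subset of $\Phi$ with fewer than $|\Phi|/2$ elements, which is impossible on a fan.

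Applied to $f=1$, the claim shows that $h>0$ on $\Phi$. It follows that each $f_i$ either vanishes identically on $\Phi$, or has the same signs on $\Phi$ as a unit $1+\kappa hf_i$. In both cases, the sum of $\sgn f_i$ over $\Phi$ is $0$ or $\pm|\Phi|$, and the congruence holds.

By Lemma~\ref{lem:space} and Marshall's theorem, $\sigma$ is a sum of signs of units on $\X$. Multiplying these units by norms of elements of $\Sigma$ clears their denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Part (i) follows from (S1) and Lemma~\ref{lem:signs} in one direction, and from Proposition~\ref{prop:realize}(i) with $B$ diagonal in the other.

Let $L$ be a boundary link, let $W$ be a good manifold for it, and let $B$ be the matrix of its intersection form over $A$. For a suitable $q\in\Sigma$, the equivalence~\eqref{eq:free} and the inverse of $B$ are defined over $\Lambda[q^{-1}]$. Lemma~\ref{lem:formula} then gives
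\begin{equation}\label{eq:boundary}
w(L)=[B]-\sign B(\one)\cdot\qf1\qquad\text{and}\qquad\sigma_L(\omega)=\sign B(\omega)-\sign B(\one)\quad\text{for }\omega\in U_q\,.
\end{equation}
Hence $\sigma_L$ vanishes at $\one$ and is locally constant on $U_q$.

Conversely, let $\sigma$ satisfy the conditions of (ii), and take $p_1,\dots,p_n$ as in Proposition~\ref{prop:purity}. Replace $q$ by the symmetric element $|q|^2p_1\cdots p_n$. By density and local constancy, $\sigma-\sum_i\sgn p_i$ vanishes on $U_q$. This difference is a sum of signs, say $\sum_j\sgn g_j$. The matrix $\left(\begin{smallmatrix}g_j&q\\ q&0\end{smallmatrix}\right)$ has signature zero on $U_q$, and signature $\sgn g_j$ where $q$ vanishes. Therefore
\[
B=\qf{p_1,\dots,p_n}\oplus\bigoplus_j\begin{pmatrix}g_j&q\\ q&0\end{pmatrix}
\]
satisfies $\sign B=\sigma$ on all of $\T^\mu$. The matrix $B(\one)$ is unimodular of signature $\sigma(\one)=0$, and Proposition~\ref{prop:realize}(ii) concludes the proof.
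\end{proof}

\section{Links with a $0.5$-solvable multiple}\label{sec:solvable}

It remains to prove Theorem~\ref{thm:solvable}. A link $L$ with vanishing linking numbers is \emph{$0.5$-solvable}~\cite{COT} if $M_L$ bounds a spin $4$-manifold $W$ such that $H_1(M_L)\simeq H_1(W)$, and such that the intersection form vanishes on a submodule of $H_2(W;\Lambda)$ whose image in $H_2(W)$ is a Lagrangian. The further conditions in~\cite{COT} on self-intersections and dual classes are automatic here, since $W$ is spin, $\Z^\mu$ has no $2$-torsion, and the form on $H_2(W)$ is unimodular.

Let $\W(A)$ be the Witt ring of non-singular Hermitian forms over $A$ modulo metabolic forms. The algebraic core of the theorem is the following analogue of Pfister's local--global principle.

\begin{prop}\label{prop:LG}
Let $B$ be a non-singular Hermitian form over $A$. If $\sign B(\omega)=0$ for all $\omega\in\T^\mu_!$, then $B$ has finite order in $\W(A)$.
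\end{prop}
\begin{proof}
For any non-singular form $C$, the reduction of $C\oplus\qf{1,-1}$ to $\Z$ is odd, indefinite and unimodular, so it is diagonalizable. By the Gram--Schmidt process, $C\oplus\qf{1,-1}$ is diagonalizable over $A$. Thus $\W(A)$ is generated by the classes $\qf u$ with $u\in\U$, which satisfy $\qf u^2=1$. It follows that $\W(A)\otimes\Q$ is a quotient of the group algebra of an elementary abelian $2$-group. Hence a class is torsion as soon as it is killed by every ring homomorphism $\chi\colon\W(A)\to\Z$. We also see that $|\chi(C)|\le\rank C+2$ for all $C$. Applying this to multiples of $C$ gives $|\chi(C)|\le\rank C$.

Fix $\chi$, write $B=\qf{u_1,\dots,u_n}$ in $\W(A)$, and set $a_i=\chi(\qf{u_i})\,u_i$, so that $\chi(\qf{a_i})=1$. Suppose that the $a_i$ are not all positive at any point of $\T^\mu_!$. By Lemma~\ref{lem:PSS}, some diagonal form $C$ whose entries are products of the $a_i$ represents $-1$. Then $C\simeq\qf{-1}\oplus C'$ with $\chi(C')=\rank C+1>\rank C'$, which is impossible. So all the $a_i$ are positive at some $\omega\in\T^\mu_!$, and $\chi(B)=\sign B(\omega)=0$.
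\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
By~\eqref{eq:boundary} and the gluing of good manifolds, the invariants $w$ and $\sigma$ of the closure of $S^n$ are $n$ times those of $L$.

Assume (i). Replacing $S$ by $S^2$, we can choose a good spin manifold $W$. Its signature is divisible by $8$. After squaring $S$ once more and adding copies of the K3 surface with the appropriate orientation, this signature is zero. Let $B$ be the intersection form of $W$ over $A$. By~\eqref{eq:boundary} and Proposition~\ref{prop:LG}, we have $nB=0$ in $\W(A)$ for some $n\ge1$.

Since $W$ is spin and $\Z^\mu$ has no $2$-torsion, the form $B$ is \emph{even}, meaning that $B=C+C^*$ for some matrix $C$. An even metabolic form is hyperbolic, and the tensor product of any form with an even form is even. Hence the group of even forms modulo hyperbolic forms is a module over $\W(A)$. The even form $E_8$ equals $8\qf1$ in $\W(A)$. Therefore, in the group of even forms,
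\[
8n\,B=E_8\otimes nB=0\,,
\]
where the first equality regards $E_8$ as a scalar and the second regards $nB$ as a scalar.

Now glue $8n$ copies of $W$ as in Section~\ref{sub:boundary}, and take a connected sum with enough copies of $S^2\times S^2$. We obtain a good spin manifold $W'$ for $S^{8n}$ whose form over $A$ is hyperbolic. Multiplying a basis of a Lagrangian by elements of $\Sigma$ gives classes in $H_2(W';\Lambda)$ on which the form vanishes. By~\eqref{eq:free}, their images span a Lagrangian of $H_2(W')$. This proves (iii).

To see that (iii) implies (ii), we show that $w(L)=0$ if the boundary link $L$ is $0.5$-solvable; compare~\cite{CNT,CCS}. Let $W$ be as in the definition, with $b_2(W)=2r$. The map $H_1(H;Q)\to H_1(M_L;Q)$ is onto by Nakayama's lemma, and injective because of the retraction. Let $d$ be the dimension of the kernel of $H_1(M_L;Q)\to H_1(W;Q)$. By~\eqref{eq:free} and the exact sequence of $(W,H)$, the space $H_2(W;Q)$ has dimension $2r-d$. By duality, its radical has dimension $d$. Choose $r$ classes in the given isotropic submodule which map to a basis of the Lagrangian of $H_2(W)$. They map to part of a basis of the module $N$ in~\eqref{eq:free}, so they are independent over $Q$. The non-singular part of the form thus has dimension $2r-2d$ and an isotropic subspace of dimension at least $r-d$. Hence $[W]=0$. As $\sigma(W)=0$, Lemma~\ref{lem:formula} gives $w(L)=0$.

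If (ii) holds, then $\sigma_L$ vanishes almost everywhere. Being locally constant on some $U_q$, it vanishes on $U_q\supset\T^\mu_!$, which gives (i).

Finally, assume $\mu>2^k$ and consider the symmetric polynomial
\[
p=(t_1-1+t_1^{-1})^2+|t_1-1|^2\,\Big(\prod_{i=2}^\mu|t_i+1|^2\Big)\Big(1+\sum_{i=2}^\mu\frac{|t_i-1|^2}{|t_i+1|^2}\Big)\in\Lambda\,.
\]
It satisfies $p(\one)=1$ and is non-negative on $\T^\mu$, so it is positive on $\T^\mu_!$. By Proposition~\ref{prop:realize}(ii), there is a boundary link $L$ with $w(L)=\qf{p,-1}$ and $\sigma_L=0$ on $\T^\mu_!$. Let $2^j$ be the order of $w(L)$. By the previous steps, $2^j$ divides every $n$ as in (iii), so it suffices to show that $j\ge k$.

By Witt cancellation, $2^j\qf p$ is isometric to $2^j\qf1$. Hence $p\,|g_0|^2=\sum_{l=1}^{2^j}|g_l|^2$ for some $g_l\in\Lambda$ with $g_0\ne0$ and no common factor. Restrict this identity to the subtorus $t_1=e^{i\pi/3}$. If $g_0$ vanished identically there, then so would every $g_l$, and all of them would be divisible by $t_1^2-t_1+1$. So $g_0$ does not vanish identically on the subtorus. Parametrize it by $t_l=(1+is_l)/(1-is_l)$ for $l\ge2$, so that $|t_l-1|^2/|t_l+1|^2=s_l^2$. The restriction of $p$ is a norm times $1+s_2^2+\dots+s_\mu^2$. Taking real and imaginary parts, we find that the latter is a sum of $2^{j+1}$ squares in $\R(s_2,\dots,s_\mu)$. Its length is $\mu$ by (W4). Therefore $2^{j+1}\ge\mu>2^k$, and $j\ge k$.
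\end{proof}

\end{document}
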